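\documentclass[a4paper,10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Tiling the quadrant with three-point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Gordon proved in 1980 that every three-point subset of $\Z^2$ tiles the half-plane $\N\times\Z$, and that every two-point subset tiles the quadrant $\N^2$. He asked whether every three-point subset tiles the quadrant. We show that it does. More generally, we determine exactly which three-point subsets of $\Z^n$ tile $\N^m\times\Z^{n-m}$. All of them do so if and only if $m\le\lceil 2n/3\rceil$.
\end{abstract}

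\section{Introduction}

Write $\N=\{0,1,2,\ldots\}$. A \emph{copy} of a finite set $T\subset\Z^n$ is an image of $T$ under an isometry of $\Z^n$, that is, under a signed permutation of the coordinates followed by a translation. The set $T$ \emph{tiles} a region $X\subset\Z^n$ if $X$ is a disjoint union of copies of $T$.

For instance, $\{0,1,3\}$ tiles $\N$, since $\{0,1,3\}$ and $\{2,4,5\}$ together form an interval. In fact every three-point subset of $\Z$ tiles an interval. This follows from a greedy algorithm given by Honsberger \cite{honsberger} and analysed by Meyerowitz \cite{meyerowitz}.

Gordon \cite{gordon} studied the corresponding problems in higher dimensions. He showed that every three-point subset of $\Z^n$ tiles $\Z^n$. In the plane, he showed that every three-point set tiles the half-plane $\N\times\Z$, that some four-point set does not, and that every two-point set tiles the quadrant $\N^2$. This left the following question, which Choi, Jung and Kim \cite[Section 4]{cjk} list as still open.

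\begin{question}[Gordon \cite{gordon}]
Does every three-point subset of $\Z^2$ tile $\N^2$?
\end{question}

We prove that the answer is yes, and that two orientations of the set are enough.

\begin{thm}\label{main}
Every three-point set $T\subset\Z^2$ tiles $\N^2$. Moreover, there is a rotation $T'$ of $T$ through a multiple of $\pi/2$ such that $\N^2$ is a disjoint union of translates of $T'$ and $-T'$.
\end{thm}

In higher dimensions there is an obstruction at the origin, and it turns out to be the only one. Call a point of $T$ \emph{extreme} in the $i$th coordinate if its $i$th coordinate is the least or the greatest among the points of $T$, with ties allowed.

\begin{thm}\label{higher}
Let $0\le m\le n$. A three-point set $T\subset\Z^n$ tiles $\N^m\times\Z^{n-m}$ if and only if some point of $T$ is extreme in at least $m$ coordinates. In particular, all three-point subsets of $\Z^n$ tile $\N^m\times\Z^{n-m}$ if and only if $m\le\lceil 2n/3\rceil$.
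\end{thm}

The same argument works in the Euclidean plane, where we allow arbitrary congruent copies.

\begin{thm}\label{euclid}
Let $K\subset\R^2$ be a closed convex sector with apex $0$ and angle at least $\pi/3$, and let $X\subset\R^2$ satisfy $X+K\subset X$. Then every three-point subset of $\R^2$ tiles $X$. The constant $\pi/3$ is best possible.
\end{thm}

The proofs are short and elementary. Collinear sets are handled by the known greedy algorithm, which we recall in Section 2. In Section 3 we treat the remaining sets. The idea is to ignore the rows and columns of the quadrant, and instead to cut it into slices parallel to one side of the triangle $T$. Whatever holes have been left in one slice can then be filled by tiles that reach only into the next. In Section 4 we show that three points cannot be replaced by four, and that the quadrant cannot be replaced by a half-strip.

We end the introduction with some related work. Partitions of the real line into congruent three-point sets go back to Koutsk\'y and Sekanina \cite{ks} and to Sands and \'Swierczkowski \cite{ss}. Coppersmith \cite{coppersmith} proved that every four-point subset of $\Z^2$ tiles $\Z^2$, and Gordon \cite{gordon} gave a six-point set that does not. Gruslys, Leader and Tan \cite{glt} proved that every finite set tiles $\Z^d$ for some $d$. The comparison between rectangles, half-strips, quadrants and half-planes as regions to be tiled was introduced by Golomb \cite{golomb}. The two triangles used in Section 3 were studied by Conway and Lagarias \cite{cl}, who determined which finite triangular regions they tile.

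\section{Preliminaries and the collinear case}

We will twice use the following standard compactness principle.

\begin{lemma}\label{compact}
Let $X$ be a countable set, and let $\mathcal F$ be a family of finite subsets of $X$ in which each point lies in only finitely many members. Suppose that every finite subset of $X$ can be covered by pairwise disjoint members of $\mathcal F$. Then $X$ can be partitioned into members of $\mathcal F$.
\end{lemma}

\begin{proof}
We may assume that $X=\{x_1,x_2,\ldots\}$ is infinite. For each $r$, choose pairwise disjoint members of $\mathcal F$ covering $x_1,\ldots,x_r$. By a diagonal argument, there is a subsequence of values of $r$ along which, for every $i$, the member covering $x_i$ is eventually constant. The limiting members cover $X$, and any two of them are equal or disjoint.
\end{proof}

The next lemma is known \cite{honsberger,meyerowitz}. We include the greedy argument for completeness.

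\begin{lemma}\label{line}
Let $S\subset\Z$ have three points. Then both $\N$ and $\Z$ can be partitioned into translates of $S$ and $-S$.
\end{lemma}

\begin{proof}
Let the two gaps of $S$ be $a\le b$. The translates of $S$ and $-S$ are then the sets
\[
\{x,\,x+a,\,x+a+b\}\qquad\text{and}\qquad\{x,\,x+b,\,x+a+b\}.
\]
To tile $\N$, repeatedly take the least uncovered point $x$. Place the first of these two sets if $x+a$ is uncovered, and the second otherwise.

All earlier tiles start below $x$, so $x+a+b$ is uncovered. It remains to check that $x+b$ is always uncovered. Suppose that it lies in an earlier tile, starting at $y<x$. The middle point of that tile is at most $y+b<x+b$, so $x+b$ is its last point, and $y=x-a$. But $y+a=x$ was uncovered when that tile was placed, so the rule would have put $x$ into it. This is a contradiction.

Hence $\N$ can be tiled, and so can every ray $\{-r,-r+1,\ldots\}$. Lemma \ref{compact} now gives a tiling of $\Z$.
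\end{proof}

\section{The general case}

Let $e_1=(1,0)$, $e_2=(0,1)$ and $\Delta=\{0,e_1,e_2\}$. A \emph{triangle} will mean a translate of $\Delta$ or of $-\Delta$. We divide $\Z^2$ into the \emph{slices}
\[
L_h=\{(i,j)\in\Z^2 : i+j=h\},
\]
and write $[i]_h$ for the point $(i,h-i)$ of $L_h$. Thus $[i]_h+e_2=[i]_{h+1}$ and $[i]_h+e_1=[i+1]_{h+1}$.

Each triangle meets two consecutive slices. The translates of $\Delta$ and of $-\Delta$ are, respectively, the sets
\[
A_{i,h}=\{[i]_h,\ [i]_{h+1},\ [i+1]_{h+1}\}
\qquad\text{and}\qquad
B_{i,h}=\{[i]_h,\ [i+1]_h,\ [i+1]_{h+1}\}.
\]
The key step is that an arbitrary set of holes in one slice can be filled.

\begin{lemma}\label{slice}
Let $F\subset L_h$. Then there are pairwise disjoint triangles whose union contains $F$ and is contained in $F\cup(F+e_1)\cup(F+e_2)$.
\end{lemma}

\begin{proof}
Let $I=\{i : [i]_h\in F\}$, and split $I$ into maximal runs of consecutive integers. Divide each run into \emph{blocks} as follows. A run that is infinite, or has even length, is divided into pairs $\{i,i+1\}$. A run of odd length is divided into such pairs together with one singleton, namely its largest element.

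Place the triangle $B_{i,h}$ for each pair $\{i,i+1\}$, and the triangle $A_{i,h}$ for each singleton $\{i\}$. These triangles cover each point of $F$ exactly once, and all their other points lie in $(F+e_1)\cup(F+e_2)\subset L_{h+1}$.

It remains to check that they are disjoint in $L_{h+1}$. Suppose that $[j]_{h+1}$ lies in the triangle of some block. If $j\in I$, then this block is the one containing $j$, because a singleton $\{i\}$ has $i+1\notin I$. If $j\notin I$, then this block is the singleton $\{j-1\}$. In either case $j$ determines the block.
\end{proof}

Call a set $U\subset\Z^2$ an \emph{up-set} if $U+e_1\subset U$ and $U+e_2\subset U$.

\begin{prop}\label{upset}
Every up-set can be partitioned into triangles.
\end{prop}

\begin{proof}
Suppose first that the up-set $U$ meets no slice below $L_{h_0}$. We treat the slices $L_{h_0},L_{h_0+1},\ldots$ in order. When we reach $L_h$, the triangles placed so far will have the following properties:
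\begin{enumerate}
\item They are pairwise disjoint and lie in $U$.
\item They cover every point of $U$ in the slices below $L_h$.
\item They meet no slice above $L_h$.
\end{enumerate}
These hold trivially for $h=h_0$. Given that they hold for $h$, let $F$ be the uncovered part of $U\cap L_h$, and add the triangles provided by Lemma \ref{slice}. They lie in $U$, since $U$ is an up-set. They avoid the earlier triangles, since they lie in $F\cup L_{h+1}$. Thus the three properties hold for $h+1$. Taking all the triangles placed in this way gives a partition of $U$.

Now let $U$ be any up-set. For each $r$, the set $U\cap\bigcup_{h\ge-r}L_h$ is an up-set of the kind just treated. Every finite subset of $U$ lies in one of these sets, so Lemma \ref{compact}, applied to the family of triangles contained in $U$, completes the proof.
\end{proof}

Combining this with Lemma \ref{line} gives the statement from which all three theorems follow.

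\begin{prop}\label{cone}
Let $\Gamma$ be $\Z^n$ or $\R^n$, and let $K\subset\R^n$ be a convex cone containing $0$. Let $X\subset\Gamma$ satisfy $X+(K\cap\Gamma)\subset X$, and let $T=\{0,P,Q\}$ be a three-point subset of $K\cap\Gamma$. Then $X$ can be partitioned into translates of $T$ and $-T$.
\end{prop}

\begin{proof}
Let $H=\Z P+\Z Q$. It is enough to partition $X\cap(x+H)$ for each coset $x+H$ of $H$ in $\Gamma$. The group $H$ is free abelian of rank $1$ or $2$.

If $H$ has rank $2$, then $(i,j)\mapsto x+iP+jQ$ is a bijection from $\Z^2$ to $x+H$, and it takes triangles to translates of $T$ and $-T$. Since $X+P\subset X$ and $X+Q\subset X$, the preimage of $X$ is an up-set. So Proposition \ref{upset} applies.

If $H$ has rank $1$, choose a generator $v$ of $H$ such that $P$ is a positive multiple of $v$. Then $v\in K\cap\Gamma$, so $X+v\subset X$. Hence the set $\{i\in\Z : x+iv\in X\}$ is empty, a translate of $\N$, or the whole of $\Z$. So Lemma \ref{line} applies, with $S=\{i\in\Z : iv\in T\}$.
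\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In each coordinate, at least two of the three points of $T$ are extreme. Some point is therefore extreme in both coordinates, and so lies at a corner of the smallest axis-parallel rectangle containing $T$. Rotate $T$ through a multiple of $\pi/2$ so that this corner is at the bottom left, and translate it to the origin. The resulting set contains $0$ and lies in $\N^2$. Now apply Proposition \ref{cone} with $\Gamma=\Z^2$, $K=[0,\infty)^2$ and $X=\N^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
Let $X=\N^m\times\Z^{n-m}$. If $T$ tiles $X$, then in the copy of $T$ covering the origin, the origin is extreme in each of the first $m$ coordinates. The corresponding point of $T$ is then extreme in at least $m$ coordinates.

Conversely, suppose that some point of $T$ is extreme in at least $m$ coordinates. After an isometry of $\Z^n$, we may assume that this point is $0$ and that $T\subset X$. Proposition \ref{cone}, with $\Gamma=\Z^n$ and $K=[0,\infty)^m\times\R^{n-m}$, then shows that $T$ tiles $X$.

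For the last assertion, note that there are at least $2n$ pairs consisting of a point of $T$ and a coordinate in which it is extreme. Some point is therefore extreme in at least $\lceil 2n/3\rceil$ coordinates. On the other hand, define $t_0,t_1,t_2\in\{0,1,2\}^n$ by letting the $i$th coordinate of $t_j$ be $i+j$ reduced modulo $3$. Each $t_j$ has at least $\lfloor n/3\rfloor$ coordinates equal to $1$, and is not extreme in any of them. So no point of $\{t_0,t_1,t_2\}$ is extreme in more than $n-\lfloor n/3\rfloor=\lceil 2n/3\rceil$ coordinates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{euclid}]
Any three points form a triangle, possibly degenerate, with an angle of at most $\pi/3$. Move the vertex of this angle to $0$, and rotate so that the other two points lie in $K$. Proposition \ref{cone}, with $\Gamma=\R^2$, gives the required tiling.

If $K$ has angle less than $\pi/3$, then no equilateral triangle contained in $K$ has a vertex at the apex. So the vertex set of an equilateral triangle does not tile $X=K$.
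\end{proof}

\section{Four points and half-strips}

We now show that Theorems \ref{main} and \ref{higher} fail under two natural strengthenings. First, Gordon's observation that a four-point set need not tile a half-plane extends to every dimension.

\begin{prop}
For each $n\ge2$, there is a four-point set $T\subset\Z^n$ that does not tile $\N^m\times\Z^{n-m}$ for any $m$ with $1\le m\le n$.
\end{prop}

\begin{proof}
Let $T$ consist of the points $(a,b,b,\ldots,b)$, where $(a,b)$ is one of $(0,1)$, $(1,0)$, $(1,2)$ and $(2,1)$. In every coordinate, the four points take the values $0,1,1,2$ in some order.

Suppose that $T$ tiles $X=\N^m\times\Z^{n-m}$. Let $D_r$ be the set of points of $X$ whose first coordinate is $0$ and whose other coordinates have absolute value at most $r$. A tile that meets $D_r$ has exactly one point with first coordinate $0$. It also has two points with first coordinate $1$, and both of these lie in $D_{r+2}+(1,0,\ldots,0)$. Hence $|D_{r+2}|\ge2|D_r|$ for all $r$. This is impossible, since $|D_r|=(r+1)^{m-1}(2r+1)^{n-m}$.
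\end{proof}

Second, in one dimension every three-point set tiles an interval, so one might hope that in the plane it tiles a rectangle. This is false. A set that tiles a rectangle also tiles a \emph{half-strip} $\{0,\ldots,w-1\}\times\N$, and even this can fail.

\begin{prop}
The set $T=\{(0,0),(1,1),(2,2)\}$ tiles no half-strip.
\end{prop}

\begin{proof}
Suppose that $T$ tiles $\{0,\ldots,w-1\}\times\N$. No copy of $T$ fits if $w\le2$, so $w\ge3$. Each point $(x,0)$ is the lowest point of its tile, which leans either to the right or to the left. Consider only even $x$. The tile at $x=0$ must lean right, and the tile at the largest even $x$ must lean left. So for some even $x$, the tile at $x$ leans right and the tile at $x+2$ leans left. Both of these tiles contain $(x+1,1)$, a contradiction.
\end{proof}

\section{Open problems}

In Golomb's hierarchy \cite{golomb}, one region lies between the half-strip and the quadrant. This is the \emph{bent strip} $\N^2\setminus(\N^2+(w,h))$, where $w,h\ge1$. Our construction does not stop at a prescribed inner boundary, so it does not decide the following.

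\begin{question}
Does every three-point subset of $\Z^2$ tile a bent strip?
\end{question}

Some three-point sets, such as $\Delta$, do tile rectangles, and it would be interesting to know which.

\begin{question}
Which three-point subsets of $\Z^2$ tile a rectangle, and which tile a half-strip?
\end{question}

Finally, Gordon also asked about tilings of the whole plane. After Coppersmith's theorem \cite{coppersmith}, one case of that question remains, and our argument does not address it.

\begin{question}[Gordon \cite{gordon}]
Does every five-point subset of $\Z^2$ tile $\Z^2$?
\end{question}

\end{document}
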